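\documentclass[a4paper,11pt]{amsart}
\usepackage{mathrsfs,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Assumption}[equation]{Assumption}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\B}{\mathscr B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hk}{hk}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

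\title{Discriminants and elementary divisors of Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a closed product formula over $\Z[\delta]$ for the Gram determinant of
every cell module of the Brauer algebra $\B_n(\delta)$. We then diagonalise the
Gram matrices over every local ring whose residue characteristic is zero or
larger than $n$. This determines their Smith normal forms and the Jantzen
filtrations of the cell modules in these characteristics. Over $\Z[\delta]$
itself, a diagonal form need not exist.
\end{abstract}
\maketitle

\section{Introduction}
The algebras $\B_n(\delta)$ originate in Brauer's work \cite{B} on invariants of
orthogonal and symplectic groups. Graham and Lehrer \cite{GL} showed that they
are cellular. Thus each partition $\lambda$ of $n-2f$ labels a cell module
$\Delta(f,\lambda)$ with an invariant symmetric form, whose Gram matrix
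$G_{f,\lambda}$ has entries in $\Z[\delta]$. Essentially the same matrices had
been studied by Hanlon and Wales \cite{HW1,HW2}, who found their eigenvalues
when $f=1$ or $\lambda=\varnothing$.

In \cite[Theorem~4.11]{RS}, Rui and Si computed $\det G_{f,\lambda}$ for all
$(f,\lambda)$ by a recursion on $n$. Such recursions have since been developed
for related algebras and used to decide when a Gram determinant vanishes; see
\cite{RS2,SiS}.

The decomposition numbers of $\B_n(\delta)$ were found in characteristic zero by
Martin \cite{Mar} and by Cox and De Visscher \cite{CD}. They are values of
parabolic Kazhdan--Lusztig polynomials of type $D$. Shalile \cite{Sh} treated
characteristic $p>n$, and Li and Tange \cite{LT} treated partitions whose hook
lengths are less than $p$. In \cite[Question~9.1(ii)]{CDM2}, Cox, De Visscher
and Martin asked whether the coefficients of these polynomials describe a
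filtration of the cell modules, possibly the Jantzen filtration. Ehrig and
Stroppel \cite{ES} realised the coefficients as graded decomposition numbers.

Two questions about the form itself remain: to find its determinant in closed
form, and to find its elementary divisors. We know of no earlier answer to
either for general $(f,\lambda)$.

We answer the first question completely. Put $b_i=\lambda_i'-i+1$ and
$N=\binom n{2f}(2f-1)!!$. Theorem~\ref{main1} states that
\[
\det G_{f,\lambda}=(\det G_{0,\lambda})^N\prod_{h=1}^f\ \prod_{1\le i<j\le n}
(\delta-b_i-b_j-h)^{m(i,j,h)},
\]
where each exponent is an explicit product and $\det G_{0,\lambda}$ is the
classical Gram determinant of a Specht module. We also obtain a Jantzen sum
formula in every characteristic (Theorem~\ref{sum}).

We answer the second question in characteristic zero and in characteristic
$p>\hk(\lambda)+2f$, where $\hk(\lambda)$ is the largest hook length of
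$\lambda$. This range contains all $p>n$. Theorem~\ref{main2} gives an explicit
diagonal form of $G_{f,\lambda}$ over any local ring with such a residue
characteristic. It yields the Smith normal form over $F[\delta]$ for a field
$F$, the $p$-part of the Smith normal form at every integer value of $\delta$,
and the Jantzen filtration. In particular, the Jantzen filtration has the
property asked for in \cite{CDM2}.

We do not determine the elementary divisors for smaller primes. For $f=0$ that
problem contains the problem of finding the dimensions of the modular simple
modules of symmetric groups. We do show that our description fails at
$p=\hk(\lambda)+2f$ for every odd prime $p$, and that there is in general no
diagonal form over $\Z[\delta]$.

Our proofs start from the idea, used in \cite{RS}, of splitting the form under
restriction. We do not compute the scalars which occur in this splitting.
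Instead, we show that a commutation relation and the case $f=1$ determine all
the determinants. The resulting formula has the shape of Jantzen's formula
\cite{J} for parabolic Verma modules, as the type $D$ geometry of \cite{CDM1}
suggests; the filtrations of those modules for Hermitian symmetric pairs are
studied in \cite{CIS}. The caps and curls of Section~5 are those of
\cite{CD,LT}. Combining translation functors with a sum formula is also the
strategy of \cite{LT}, where the sum formula is the one for the symplectic
group; see also \cite{DT}. We reprove the decomposition numbers that we need,
but they are not new.

\section{Brauer algebras}
Let $R$ be a commutative ring and let $\delta\in R$. For $a,b\ge0$, let
$\B(a,b)$ be the free $R$-module on the Brauer diagrams with $a$ top vertices
and $b$ bottom vertices. The product $dd'$ is formed by placing $d$ above $d'$
and replacing each closed loop by $\delta$. Then $\B_n(\delta)=\B(n,n)$, and
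this algebra contains $R\Sym_n$. We write $d^*$ for the reflection of $d$ in a
horizontal line, and $d\otimes1$ for $d$ with a vertical strand added on the
right.

As in \cite{RSo}, we treat all $n$ together. A \emph{module} is a family
$M=(M_n)_{n\ge0}$ of $R$-modules with unital associative actions
$M_a\times\B(a,b)\to M_b$. A family of bilinear forms on the $M_n$ is
\emph{invariant} if $\langle ud,v\rangle=\langle u,vd^*\rangle$.

For a right $R\Sym_m$-module $W$, define a module $\Delta(W)$ by
\[
\Delta_n(W)=W\otimes_{R\Sym_m}\big(\B(m,n)/\B'(m,n)\big),
\]
where $\B'(m,n)$ is spanned by the diagrams in which two top vertices are
joined. Let $\mathcal D_{m,n}$ be the set of diagrams in $\B(m,n)$ with $m$
through strands, no two of which cross. Then
$\Delta_n(W)=\bigoplus_{d\in\mathcal D_{m,n}}W\otimes d$. So $\Delta$ is exact,
and $\Delta(W)$ is generated by $\Delta_m(W)=W$. Diagrams in $\B_m(\delta)$
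which are not permutations act on $W$ as zero.

For a partition $\lambda$ of $m$, let $S^\lambda$ be the Specht module with its
Murphy basis and bilinear form \cite[Chapter~3]{Mat}. Thus $S^{(m)}$ is trivial,
and the standard generator of $S^\lambda$ has norm $\prod_i\lambda_i!$. Put
$\Delta(\lambda)=\Delta(S^\lambda)$. It has the invariant symmetric form
\[
\langle w\otimes d,w'\otimes d'\rangle=\langle w\,dd'^*,w'\rangle .
\]
If $n=m+2f$, then $\Delta_n(\lambda)$ with this form is the cell module
$\Delta(f,\lambda)$ of \cite{RS}. Its Gram matrix $G_{f,\lambda}$ is defined up
to a change of $\Z[\delta]$-basis, which does not alter the determinant. We have
\[
N:=|\mathcal D_{m,n}|=\binom n{2f}(2f-1)!!,\qquad
\rk_n(\lambda):=\operatorname{rank}\Delta_n(\lambda)=\frac{n!}{2^ff!\,H_\lambda},
\]
where $H_\lambda$ is the product of the hook lengths of $\lambda$. If $n-m$ is
negative or odd, then $\rk_n(\lambda)=0$.

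\begin{Lemma}\label{lead}
We have $G_{f,\lambda}=T\,(I_N\otimes G_{0,\lambda})$, where $T$ is a matrix
over $\Z[\delta]$ and $\det T$ is monic.
\end{Lemma}
\begin{proof}
Take the $(d,d')$-block of $T$ to be the matrix of $dd'^*$ on $S^\lambda$. We
have $dd^*=\delta^f$, and fewer than $f$ loops are formed when $d\ne d'$. So
$T=\delta^fI$ plus terms of lower degree.
\end{proof}

Suppose that $R$ is a field of characteristic zero and that $\delta$ is
transcendental over $\Q$. Then all the forms are non-degenerate. By
\cite[3.8]{GL}, $\B_n(\delta)$ is split semisimple, and its simple modules are
the non-zero $\Delta_n(\lambda)$.

Let $\lambda'$ be the conjugate of $\lambda$. Let $\hk(\lambda)$ be the largest
hook length of $\lambda$, with $\hk(\varnothing)=0$, and let $\ct(\lambda)$ be
the sum of the contents (column minus row) of its boxes. The integers
\[
b_i(\lambda)=\lambda_i'-i+1\qquad(i\ge1)
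\]
are the \emph{beads} of $\lambda$, and the other integers are its \emph{holes}.
Adding a box of content $1-y$ moves a bead from $y-1$ to $y$.

For $i<j$, let $d_{ij}\in\mathcal D_{n-2,n}$ be the diagram which joins the
bottom vertices $i$ and $j$. Put
\[
E_{ij}=d_{ij}^*d_{ij},\qquad z_n=\sum_{i<j\le n}\big((i,j)-E_{ij}\big),\qquad
X_{n+1}=z_{n+1}-z_n\otimes1 .
\]
Up to an additive constant, $X_{n+1}$ is Nazarov's Jucys--Murphy element
\cite{N}. The next two lemmas are known \cite{N,DWH,RSo}. We include proofs
because we need them for all $n$ at once.

\begin{Lemma}\label{central}
The element $z_n$ acts on $\Delta(f,\lambda)$ as $\ct(\lambda)+f(1-\delta)$.
Moreover, $X_{n+1}^*=X_{n+1}$, and $(d\otimes1)X_{b+1}=X_{a+1}(d\otimes1)$ for
$d\in\B(a,b)$.
\end{Lemma}
\begin{proof}
We claim that $dz_b=\big(z_a+\frac{b-a}2(1-\delta)\big)d$ for every diagram
$d\in\B(a,b)$. This is clear for permutations. For $d=d_{ij}$ it follows from
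$d\big((i,j)-E_{ij}\big)=(1-\delta)d$ and $d\,(i,r)=dE_{jr}$,
$d\,(j,r)=dE_{ir}$ for $r\ne i,j$. Applying $*$ gives it for $d_{ij}^*$. Every
diagram is a product of diagrams of these kinds, so the claim holds. The lemma
follows, because $z_n^*=z_n$ and $z_{|\lambda|}$ acts on $S^\lambda$ as
$\ct(\lambda)$.
\end{proof}

Let $\Delta(\lambda){\downarrow}$ be the module whose $n$-th component is
$\Delta_{n+1}(\lambda)$, with $d$ acting as $d\otimes1$. By Lemma~\ref{central},
the $X_{n+1}$ define a self-adjoint endomorphism $X$ of this module.

\begin{Lemma}\label{branch}
Suppose that $R\supseteq\Q$. Then $\Delta(\lambda){\downarrow}$ has a filtration
with one factor $\Delta(\nu)$ for each $\nu$ which differs from $\lambda$ by one
box. The endomorphism $X$ preserves the filtration. It acts on $\Delta(\nu)$ as
\begin{enumerate}
\item $1-y$, if $\lambda$ is obtained from $\nu$ by moving a bead from $y-1$ to $y$;
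\item $1-\delta+y$, if $\lambda$ is obtained from $\nu$ by moving a bead from $y+1$ to $y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The diagrams whose last bottom vertex lies on a through strand span a submodule
isomorphic to $\Delta(\operatorname{Res}S^\lambda)$. In the quotient, move the
last bottom vertex to the end of the top row. This identifies the quotient with
$\Delta(\operatorname{Ind}S^\lambda)$. The branching rule for symmetric groups
now gives the filtration. The statements about $X$ follow from
$X_{n+1}=z_{n+1}-z_n\otimes1$ and Lemma~\ref{central}.
\end{proof}

\section{Orthogonal decompositions for $\B_n(\delta)$}
In this section we split the Gram matrices by means of idempotents. We work
under the following assumption.

\begin{Assumption}\label{ass}
The ground ring is $\OO=k[[t]]$, where $k$ is a field or a complete discrete
valuation ring, in both cases of characteristic zero. The parameter is
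$\delta=\delta_0+t$ with $\delta_0\in k$.
\end{Assumption}

Thus $\OO$ is a complete regular local ring, and hence a unique factorisation
domain. Let $\m$ be its maximal ideal, $K$ its fraction field, $F$ its residue
field and $p\ge0$ the characteristic of $F$. We write $\doteq$ for equality up
to a unit of $\OO$. Square matrices $G$ and $G'$ over a ring are
\emph{equivalent} if $G'=PGQ$ with $P$ and $Q$ invertible.

\begin{Defn}
Let $e\in\B_n(\delta)$ be an idempotent. Let $r_\lambda(e)$ be the rank of the
free $\OO$-module $\Delta_n(\lambda)e$, and let $G_\lambda(e)$ be the matrix of
the pairing $\Delta_n(\lambda)e\times\Delta_n(\lambda)e^*\to\OO$.
\end{Defn}

The form is non-degenerate over $K$, so $G_\lambda(e)$ is a square matrix with
non-zero determinant. It is defined up to equivalence, and an empty matrix has
determinant $1$. If $e$ and $e'$ are orthogonal idempotents, invariance gives
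\begin{equation}\label{add}
G_\lambda(e+e')=G_\lambda(e)\oplus G_\lambda(e').
\end{equation}
In particular, $\det G_\lambda(e)$ divides $\det G_{f,\lambda}$ when
$n=|\lambda|+2f$.

Idempotents $e\in\B_a(\delta)$ and $e'\in\B_b(\delta)$ are \emph{equivalent} if
$e=uv$ and $e'=vu$ for some $u\in\B(a,b)$ and $v\in\B(b,a)$. In that case
$(w,w')\mapsto(wu,w'v^*)$ identifies the two pairings, so $G_\lambda(e)$ and
$G_\lambda(e')$ are equivalent.

Call a partition $\mu$ of $m$ \emph{small} if $p=0$ or $\hk(\mu)<p$. Then
$S^\mu_F$ is absolutely simple and lies in a block of defect zero. Its form is
non-zero, since $\prod_i\mu_i!\ne0$ in $F$, and is therefore non-degenerate.
Choose a primitive idempotent $\eps_\mu\in\B_m(\delta)$ with
$S_F^\mu\eps_\mu\ne0$. Note that a partition contained in a small partition is
small.

\begin{Lemma}\label{prim}
\begin{enumerate}
\item Let $\mu$ be small. Then $r_\mu(\eps_\mu)=1$ and $G_\mu(\eps_\mu)$ is a
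unit. We have $r_\lambda(\eps_\mu)=0$ unless $\lambda\subseteq\mu$ and
$|\mu|-|\lambda|$ is even. If $\lambda\subsetneq\mu$, all entries of
$G_\lambda(\eps_\mu)$ lie in $\m$.
\item Suppose that every $\mu\supseteq\lambda$ with $|\mu|\le n$ is small. Then
every primitive idempotent $\eps\in\B_n(\delta)$ with $r_\lambda(\eps)\ne0$ is
equivalent to $\eps_\mu$ for exactly one such $\mu$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (a), take $n=|\mu|$. The algebra $A=\bigoplus_{a,b\le n}\B(a,b)$ is finite
over the complete local ring $\OO$. So equivalence classes of primitive
idempotents $\eps$ correspond to simple $A$-modules $L$, by the condition
$L\eps\ne0$. Let $L$ be simple, and let $m$ be least with $L_m\ne0$. Then $L_m$
is a simple $\B_m(\delta)$-module which determines $L$. A diagram which is not a
permutation factors through fewer than $m$ vertices, so $L_m$ is a simple
$F\Sym_m$-module.

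Let $\mu$ be small. An element of $\Delta(\mu)_F$ outside the radical of the
form is sent by some diagram to a non-zero element of $S^\mu_F$, so it generates
$\Delta(\mu)_F$. Hence the quotient $L(\mu)$ by the radical is simple. Its
lowest component is $S^\mu_F$, so it corresponds to $\eps_\mu$.

As an $\Sym_m$-module, $\Delta_m(\lambda)$ is a quotient of the module induced
from $S^\lambda$. So its ordinary constituents $S^\mu$ satisfy
$\lambda\subseteq\mu$. For small $\mu\vdash m$, the module $S^\mu_F$ is a
composition factor of $\Delta_m(\lambda)_F$ only if $S^\mu$ is such a
constituent. This proves the second statement of (a), and the first is clear. If
$\lambda\subsetneq\mu$, then $L(\lambda)\eps_\mu=0$, so
$\Delta(\lambda)_F\eps_\mu$ lies in the radical. This proves the third.

In (b), the simple module $L$ corresponding to $\eps$ is a composition factor of
$\Delta(\lambda)_F$. So its lowest component $L_m$ is a composition factor of
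$\Delta_m(\lambda)_F$. All ordinary constituents of $\Delta_m(\lambda)$ are
labelled by small partitions, so $L_m\cong S^\mu_F$ for one of them. Hence
$L\cong L(\mu)$.
\end{proof}

By Lemma~\ref{branch} and semisimplicity over $K$, the element $X_{n+1}$ is
annihilated by a product of distinct linear factors with roots in $\Z[\delta]$.
Group these roots by their residues modulo $\m$. For each $y\in F$, the Chinese
remainder theorem gives an idempotent $\pi_y\in\OO[X_{n+1}]$ which projects onto
the eigenspaces whose eigenvalue reduces to $1-y$. For an idempotent
$e\in\B_n(\delta)$, put
\[
e^{(y)}=(e\otimes1)\pi_y\in\B_{n+1}(\delta).
\]
This is an idempotent, and $(e^{(y)})^*=(e^*)^{(y)}$.

Write $\nu\step y\lambda$ if $\lambda$ is obtained from $\nu$ by moving a bead
either one step up to a position congruent to $y$, or one step down to a
position congruent to $\delta-y$, modulo $\m$. By Lemma~\ref{branch}, this says
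that the eigenvalue of $X$ on the factor $\Delta(\nu)$ of
$\Delta(\lambda){\downarrow}$ reduces to $1-y$.

The next result is a version for idempotents of \cite[Proposition~4.2]{RS}.

\begin{Prop}\label{rec}
For every idempotent $e\in\B_n(\delta)$ and every $y\in F$, we have
\[
r_\lambda(e^{(y)})=\sum_{\nu\step y\lambda}r_\nu(e).
\]
If $k$ is a field, there are $\gamma_{\lambda\nu}\in K^\times$, independent of
$n$, $e$ and $y$, such that
\[
\det G_\lambda(e^{(y)})\doteq\prod_{\nu\step y\lambda}
\gamma_{\lambda\nu}^{\,r_\nu(e)}\det G_\nu(e).
\]
\end{Prop}
\begin{proof}
The eigenvalues in Lemma~\ref{branch} are distinct in $K$. So
$\Delta(\lambda)_K{\downarrow}$ is the direct sum of the eigenspaces of $X$, and
these are submodules $M_\nu\cong\Delta(\nu)_K$. This gives the first formula.

Since $X$ is self-adjoint, the $M_\nu$ are mutually orthogonal, and the form is
non-degenerate on each of them. An invariant form on $\Delta(\nu)_K$ is
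determined by its restriction to $S_K^\nu$, which is absolutely simple. So the
form on $M_\nu$ is $\gamma_{\lambda\nu}$ times the form of $\Delta(\nu)_K$, for
some $\gamma_{\lambda\nu}\in K^\times$.

If $k$ is a field, the filtration of Lemma~\ref{branch} is defined over $\OO$.
It induces a filtration of $\Delta_{n+1}(\lambda)e^{(y)}$ with factors
$\Delta_n(\nu)e$ for $\nu\step y\lambda$, and similarly for $e^*$. Choose bases
adapted to these two filtrations, and replace each basis vector belonging to the
factor $\nu$ by its projection to $M_\nu$. This is a unitriangular change of
bases over $K$. In the new bases the pairing is block diagonal, with blocks
$\gamma_{\lambda\nu}G_\nu(e)$.
\end{proof}

\section{Discriminants of Gram matrices}
Let $\mathscr F$ be the free abelian group on the set of all partitions, and
write $(\xi:\lambda)$ for the coefficient of $\lambda$ in $\xi\in\mathscr F$.
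For an idempotent $e$, put $\ch(e)=\sum_\lambda r_\lambda(e)\lambda$.

Let $a=(a_1,a_2,\dots)$ be a sequence of integers with $a_i=1-i$ for large $i$.
If two entries coincide, put $|a\rangle=0$. Otherwise a finitary permutation $w$
sorts $a$ into the bead sequence of a partition $\mu$, and we put
$|a\rangle=\operatorname{sgn}(w)\mu$.

\begin{Defn}
For $c\in\Z$, define $J_c:\mathscr F\to\mathscr F$ by
\[
J_c\mu=\sum_{\substack{i<j\\ b_i+b_j>c}}
|\,b_1,\dots,c-b_j,\dots,c-b_i,\dots\rangle ,
\]
where $b=b(\mu)$, and the displayed entries replace $b_i$ and $b_j$
respectively. If $c$ is not an integer, put $J_c=0$. For $i<j$ and $h\ge1$, put
\[
\lambda(i,j,h)=|\,b_1(\lambda),\dots,b_i(\lambda)+h,\dots,b_j(\lambda)+h,\dots\rangle .
\]
\end{Defn}

The sum defining $J_c\mu$ is finite, and its $(i,j)$-term lowers the size by
$2(b_i+b_j-c)$. The map $(x,x')\mapsto(c-x',c-x)$ is an involution which
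exchanges the pairs with sum greater than $c$ and those with sum less than $c$.
Therefore
\begin{equation}\label{transp}
(J_c\mu:\lambda)=\sum\big(\lambda(i,j,h):\mu\big),
\end{equation}
where the sum is over $i<j$ and $h\ge1$ with $b_i(\lambda)+b_j(\lambda)+h=c$.

In the next two results, $k$ is a field in Assumption~\ref{ass} and
$\delta_0=c\in k$. For $y\in k$, define $B_y:\mathscr F\to\mathscr F$ by
$B_y\nu=\sum_{\nu\step y\lambda}\lambda$.

\begin{Lemma}\label{comm}
For every partition $\mu$, the element $(J_cB_y-B_yJ_c)\mu$ is a linear
combination of partitions of $|\mu|-1$.
\end{Lemma}
\begin{proof}
We may assume that $c,y\in\Z$, since otherwise $J_c$ or $B_y$ is zero. Let $V$
have basis $v_x$, $x\in\Z$, and identify $|a\rangle$ with
$v_{a_1}\wedge\dots\wedge v_{a_r}$. For fixed $\mu$, the whole calculation takes
place in $\bigwedge^rV$ once $r$ is large. There $B_y$ acts as the derivation
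induced by the sum $\beta$ of the two matrix units $v_{y-1}\mapsto v_y$ and
$v_{c-y+1}\mapsto v_{c-y}$.

Say that $v_x\otimes v_{x'}$ has level $x+x'$. Let $\theta$ be the projection of
$V\otimes V$ onto the levels greater than $c$, and let
$\rho(v_x\otimes v_{x'})=v_{c-x'}\otimes v_{c-x}$. The operator $\rho\theta$
commutes with the interchange of the two factors, and $J_c$ is induced by
$\sum_{i<j}(\rho\theta)_{ij}$. So the commutator is induced by
$\sum_{i<j}[\rho\theta,\beta_2]_{ij}$, where $\beta_2=\beta\otimes1+1\otimes\beta$.

Now $\beta$ commutes with $v_x\mapsto v_{c-x}$. Hence $\beta_2$ commutes with
$\rho$, and $[\rho\theta,\beta_2]=\rho[\theta,\beta_2]$. The operator
$[\theta,\beta_2]$ maps level $c$ to level $c+1$, maps level $c+1$ to level $c$,
and kills the other levels. The operator $\rho$ maps level $s$ to level $2c-s$.
So $\rho[\theta,\beta_2]$ lowers the level by exactly one.
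\end{proof}

\begin{Prop}\label{order}
For every idempotent $e\in\B_n(\delta)$ and every $\lambda$, we have
\[
\ord_t\det G_\lambda(e)=(J_c\ch(e):\lambda).
\]
\end{Prop}
\begin{proof}
Put $D(e)=\sum_\lambda\big(\ord_t\det G_\lambda(e)\big)\lambda$. Both $D$ and
$\ch$ are additive on orthogonal idempotents and constant on equivalence
classes. By Lemma~\ref{prim}, every primitive idempotent is equivalent to some
$\eps_\mu$, and $\ch(\eps_\mu)$ is $\mu$ plus smaller partitions whose sizes have
the same parity. So there is a unique linear operator $U$ on $\mathscr F$ with
$D(e)=U\ch(e)$ for all $e$. As $G_\mu(\eps_\mu)$ is a unit, $U$ lowers sizes by
positive even amounts. We must show that $U=J_c$.

We first compare the parts which lower the size by two. Let $|\lambda|=n-2$ and
$|\kappa|=n$, and let $e\in k\Sym_n$ be a primitive idempotent belonging to
$S^\kappa$. Then $\ch(e)$ is $\kappa$ plus smaller partitions, so
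$(U\kappa:\lambda)=\ord_t\det G_\lambda(e)$. By Pieri's rule, $S^\kappa$ occurs
once in $\Delta_n(\lambda)$ if $\kappa/\lambda$ consists of two boxes in
different columns, and does not occur otherwise.

Let $(\ ,\ )$ be the form on
$\Delta_n(\lambda)=\bigoplus_{i<j}S^\lambda\otimes d_{ij}$ which is the
orthogonal sum of the forms on $S^\lambda$. It is unimodular and
$\Sym_n$-invariant. For $E=\sum_{i<j}E_{ij}$ we have
\[
(uE,w\otimes d_{ij})=\langle ud_{ij}^*,w\rangle=\langle u,w\otimes d_{ij}\rangle .
\]
By Lemma~\ref{central}, $E$ acts on the constituent $S^\kappa$ as
$\delta-1+\ct(\kappa)-\ct(\lambda)$. Hence $(U\kappa:\lambda)=1$ if
$\kappa/\lambda$ consists of boxes in columns $i<j$ and
$c=1+b_i(\lambda)+b_j(\lambda)$, and $(U\kappa:\lambda)=0$ otherwise. By
\eqref{transp} with $h=1$, this equals $(J_c\kappa:\lambda)$. So $Z=U-J_c$
lowers sizes by at least four.

Define $\Gamma_y\nu=\sum_{\nu\step y\lambda}\ord_t(\gamma_{\lambda\nu})\lambda$.
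Proposition~\ref{rec} says that
\[
\ch(e^{(y)})=B_y\ch(e),\qquad D(e^{(y)})=B_yD(e)+\Gamma_y\ch(e).
\]
The elements $\ch(e)$ span $\mathscr F$, so $[U,B_y]=\Gamma_y$. By
Lemma~\ref{comm}, $[Z,B_y]$ changes sizes only by $\pm1$. But it also lowers
sizes by at least three. Thus $[Z,B_y]=0$.

Finally, $Z\varnothing=0$. If $\mu\ne\varnothing$, remove a box to obtain
$\mu^-$. For a suitable $y$, the element $B_y\mu^-$ is $\mu$ plus smaller
partitions. Induction on $|\mu|$ gives $Z\mu=0$.
\end{proof}

\begin{Cor}\label{prime}
Let $\OO$ be any ring as in Assumption~\ref{ass}, and let $c\in\Z$ satisfy
$\delta-c\in\m$. For every idempotent $e$, the exponent of the prime $\delta-c$
in $\det G_\lambda(e)$ is $(J_c\ch(e):\lambda)$.
\end{Cor}
\begin{proof}
We have $\OO=k[[\delta-c]]$. Extend scalars from $k$ to its fraction field and
apply Proposition~\ref{order}.
\end{proof}

\begin{Theorem}\label{main1}
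Let $\lambda$ be a partition of $n-2f$. Put $b_i=\lambda_i'-i+1$ and
$N=\binom n{2f}(2f-1)!!$. Then
\[
\det G_{f,\lambda}=(\det G_{0,\lambda})^N\prod_{h=1}^f\ \prod_{1\le i<j\le n}
(\delta-b_i-b_j-h)^{m(i,j,h)}\ \in\Z[\delta].
\]
The exponents are the integers, possibly negative,
\[
m(i,j,h)=\frac{n!}{2^{f-h}(f-h)!}\cdot
\frac{\prod_{1\le r<s\le n}(a_r-a_s)}{\prod_{r=1}^n(a_r+n-1)!},
\]
where $(a_1,\dots,a_n)$ is obtained from $(b_1,\dots,b_n)$ by adding $h$ to the
$i$-th and $j$-th entries.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lead}, it suffices to compare orders of vanishing at each
$c\in\mathbb C$. Apply Proposition~\ref{order} with $k=\mathbb C$ and $e=1$, and
extend $\rk_n$ linearly to $\mathscr F$. By \eqref{transp}, the order at $c$ is
the sum of the numbers $\rk_n(\lambda(i,j,h))$ with $b_i+b_j+h=c$.

The terms with $h>f$ vanish, because the size exceeds $n$. Suppose that $h\le f$
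and $j>n$. Then $j-2h>\lambda_1$, so $b_j+h=b_{j-h}$ and $b_{j-h}+h=b_{j-2h}$.
Whether or not $i=j-h$, an entry is repeated and the term vanishes.

If $a$ lists the first $n$ beads of a partition $\mu$ with $|\mu|\le n$, then
Frobenius' formula gives
$1/H_\mu=\prod_{r<s}(a_r-a_s)/\prod_r(a_r+n-1)!$. The right-hand side is
alternating in $a$. Hence $\rk_n(\lambda(i,j,h))=m(i,j,h)$ for the remaining
terms.
\end{proof}

\begin{Example}
Take $\lambda=(2)$ and $f=1$, so that $b=(1,0,-2,-3)$. The pairs with non-zero
exponent are $(1,2)$, $(1,3)$ and $(3,4)$, and their exponents are $2$, $3$ and
$1$. Thus $\det G_{1,(2)}=2^6(\delta-2)^2\delta^3(\delta+4)$, in agreement with
\cite[Example~4.12]{RS}.
\end{Example}

Let $M$ be a lattice with a non-degenerate invariant form over a discrete
valuation ring with valuation $v$. The $r$-th term $M^r$ of its \emph{Jantzen
filtration} is the image, in the reduction of $M$, of
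\[
\{u\in M\mid v(\langle u,u'\rangle)\ge r\text{ for all }u'\in M\}.
\]
For an idempotent $e$, the dimension of $M^re$ is the number of invariant
factors of the pairing $Me\times Me^*$ which have valuation at least $r$.

\begin{Theorem}\label{sum}
Let $k$ be a complete discrete valuation ring of characteristic zero, with
valuation $v$ and residue field $F$ of any characteristic. Let
$\delta_0\in k\setminus\Z$ and $|\lambda|=n-2f$. In the Grothendieck group of
$\B_n(\delta_0)_F$, we have
\[
\sum_{r\ge1}[\Delta_n(\lambda)^r]=\sum_{r\ge1}\big[\Delta_n((S^\lambda)^r)\big]
+\sum_{h=1}^f\sum_{i<j\le n}v(\delta_0-b_i-b_j-h)\,[\Delta_n(\lambda(i,j,h))_F],
\]
where $b=b(\lambda)$ and $\mu\mapsto[\Delta_n(\mu)_F]$ is extended linearly to
$\mathscr F$.
\end{Theorem}
\begin{proof}
Work over $\OO=k[[t]]$ with $\delta=\delta_0+t$. Let $e\in\B_n(\delta)$ be the
primitive idempotent of a simple module $L$. Simple modules of a cellular
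algebra are absolutely simple \cite{GL}, so $\dim Me=[M:L]$ for every
finite-dimensional module $M$ over $F$. The multiplicity of $L$ on the left is
therefore $v(\det G_\lambda(e)|_{t=0})$.

Let $S=S^\lambda_k$, and let $S^\vee\supseteq S$ be the dual lattice. Extending
scalars to $\OO$, we have $\det G_\lambda(e)\doteq\alpha\beta$. Here $\alpha$ is
the determinant of the inclusion $\Delta_n(S)e\to\Delta_n(S^\vee)e$, and $\beta$
is that of the pairing $\Delta_n(S^\vee)e\times\Delta_n(S)e^*$. For the
idempotent $1$, these determinants are $(\det G_{0,\lambda})^N$ and $\det T$. So
$\alpha$ divides a non-zero integer, and by Theorem~\ref{main1}, $\beta$ divides
a product of factors $\delta-c$ with $c\in\Z$. Corollary~\ref{prime} gives
$\beta\doteq\prod_c(\delta-c)^{(J_c\ch(e):\lambda)}$.

Now put $t=0$. By \eqref{transp}, $v(\beta)$ is the multiplicity of $L$ in the
last sum. The number $v(\alpha)$ is the length of $\Delta_n(S^\vee/S)e$. Since
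$[S^\vee/S]=\sum_{r\ge1}[S^r]$ and $\Delta$ is exact, this is the multiplicity
of $L$ in the first sum on the right.
\end{proof}

The first sum on the right is governed by the Jantzen--Schaper formula for the
symmetric group; see \cite[Chapter~5]{Mat}.

\section{Elementary divisors of Gram matrices}
We first find the action of $J_c$ on certain sums of partitions. We then use it
to compute $G_\lambda(\eps_\mu)$.

\begin{Defn}\label{arcs}
Fix $c\in\Z$ and a partition $\mu$. A bead $x$ is \emph{double} if $c-x$ is a
different bead, and \emph{single} otherwise. List the single beads as
$u_1,u_2,\dots$ in increasing order of $|2u-c|$. Let $s_a\in\{+,0,-\}$ be the
sign of $2u_a-c$. Only $s_1$ can be $0$, and $s_a=-$ for large $a$.

Reading from left to right, join each $+$ to the nearest preceding $-$ which is
not yet joined, if there is one. These pairs are \emph{caps}. The remaining
signs $0$ and $+$ all precede the remaining signs $-$. Among the remaining signs
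$0$ and $+$, join the first to the second, the third to the fourth, and so on,
leaving at most one over. These pairs are \emph{curls}.

The caps and curls are the \emph{$c$-arcs} of $\mu$. To \emph{flip} an arc
$\{a,b\}$ is to replace $u_a,u_b$ by $c-u_a,c-u_b$. We write $\mu^S$ for the
partition obtained by flipping a set $S$ of arcs.
\end{Defn}

A flip has the same effect as subtracting $u_a+u_b-c>0$ from both beads. Hence
$\mu^S\subseteq\mu$. Different sets $S$ give different partitions.

\begin{Lemma}\label{number}
We have $J_c\sum_S\mu^S=\sum_S|S|\,\mu^S$, where $S$ runs over all sets of
$c$-arcs of $\mu$.
\end{Lemma}
\begin{proof}
Consider the definition of $J_c$ on any partition. A pair which contains a
double bead contributes zero. For single beads $u_a,u_b$ with $a<b$, we have
$u_a+u_b>c$ exactly when $s_b=+$. The corresponding term moves $u_b$ to $c-u_a$
and $u_a$ to $c-u_b$, and keeps the order of these two beads. Another bead $x$
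is passed an odd number of times exactly when
\[
|2u_a-c|<|2x-c|<|2u_b-c|.
\]
The double beads in this range come in pairs, and there are $b-a-1$ single ones.
So the term changes the signs $s_a$ and $s_b$, and has coefficient
$(-1)^{b-a-1}$.

These operations fix the double beads and the numbers $|2u_a-c|$. We may
therefore identify each partition that occurs with the tensor product of its
signs. Let $\sigma_a$ be $(-1)^a$ times the operator which changes the $a$-th
sign, where $-0=0$. Let $\tau_a$ agree with $\sigma_a$ when $s_a=+$, and be zero
otherwise. Then $J_c=-\sum_{a<b}\sigma_a\tau_b$.

Call the arcs of $\mu$ and its unjoined indices the \emph{parts}. The vector
$P=\sum_S\mu^S$ is the tensor product, over the parts $\alpha$, of vectors
$w_\alpha$. For an arc, $w_\alpha$ is the sum of its pair of signs and the
flipped pair. For an unjoined index, it is the sign at that index. Put
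$\sigma_\alpha=\sum_{a\in\alpha}\sigma_a$ and $\tau_\alpha=\sum_{a\in\alpha}\tau_a$.
The indices strictly inside an arc are joined to each other by caps, so the two
ends of an arc have opposite parity. It follows that
\begin{itemize}
\item $\sigma_\alpha w_\alpha=0$ if $\alpha$ is an arc;
\item $\tau_\alpha w_\alpha=0$ if $\alpha$ is a cap or an unjoined $-$.
\end{itemize}

Consider the terms of $J_cP$ whose two indices lie in different parts $\alpha$
and $\beta$. If $\alpha$ lies wholly to the left of $\beta$, they add up to
$-\sigma_\alpha\tau_\beta P$. This is zero if $\alpha$ is an arc. If $\alpha$ is
unjoined, then $\beta$ is a cap or an unjoined $-$, and it is again zero. The
only other possibility is that one part, say $\beta$, is a cap inside an arc
$\alpha=\{a<a'\}$. Then the terms add up to
$-(\sigma_a\tau_\beta+\sigma_\beta\tau_{a'})P=0$.

Finally, for an arc $\alpha=\{a<b\}$, the vector $-\sigma_a\tau_bw_\alpha$ is
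the flipped pair of signs. So this arc contributes $\sum_{S\ni\alpha}\mu^S$.
Summing over $\alpha$ proves the lemma.
\end{proof}

Now let $R$ be a commutative local ring with $\delta\in R$ and with residue
characteristic $p\ge0$. An integer $c$ is a \emph{wall} if $\delta-c$ is not a
unit. Any two walls are congruent modulo $p$. As before, $\mu$ is small if $p=0$
or $\hk(\mu)<p$.

Let $\mu$ be small, and let $W$ be the interval of integers $[1-\mu_1,\mu_1']$.
Its elements are distinct modulo $p$. For every $\nu\subseteq\mu$, the integers
below $W$ are beads and those above $W$ are holes. For a wall $c$, put
$I_c=W\cap(c-W)$. This interval is symmetric about $c/2$. The intervals $I_c$
are pairwise disjoint: if $x\in I_c\cap I_{c'}$, then $c-x$ and $c'-x$ are
congruent elements of $W$.

If $x>c/2$ is a bead of $\nu\subseteq\mu$ and $c-x$ is a hole, then
$1-\mu_1\le c-x<x\le\mu_1'$, so $x\in I_c$. The arcs depend only on the signs up
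to the last $+$. Hence the $c$-arcs of $\nu$ depend only on its beads in $I_c$,
and flipping them changes nothing outside $I_c$. So arcs of $\mu$ which belong
to different walls can be flipped independently.

\begin{Defn}\label{g}
Let $\mu$ be small. Let $S=\bigsqcup_cS_c$, where $c$ runs over the walls and
$S_c$ is a set of $c$-arcs of $\mu$. If $\lambda=\mu^S$, write
$\lambda\preceq\mu$ and put
\[
g_{\lambda\mu}=\prod_c(\delta-c)^{|S_c|},\qquad\deg(\lambda,\mu)=|S|.
\]
Write $\lambda\prec\mu$ if in addition $S\ne\varnothing$. Put
$P(\mu)=\sum_{\lambda\preceq\mu}\lambda$.
\end{Defn}

The relation $\prec$ need not be transitive. Apply Lemma~\ref{number} to each
partition obtained from $\mu$ by flipping arcs of the walls other than $c$. This
gives, for every wall $c$,
\begin{equation}\label{JP}
J_cP(\mu)=\sum_S|S_c|\,\mu^S .
\end{equation}

\begin{Prop}\label{key}
Let $\OO$ be $\Q[[t]]$ or $\Z_p[[t]]$, and let $\delta=c_0+t$ with $c_0\in\Z$.
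Let $\mu$ be small. Then $\ch(\eps_\mu)=P(\mu)$. If $\lambda\preceq\mu$, the
single entry of $G_\lambda(\eps_\mu)$ is a unit times $g_{\lambda\mu}$.
\end{Prop}
\begin{proof}
We use induction on $|\mu|$ and, for fixed $\mu$, downward induction on
$|\lambda|$. By Lemma~\ref{prim}(a), we need only consider
$\lambda\subsetneq\mu$ with $|\mu|-|\lambda|$ even.

Since $\lambda$ is small, $\det G_{0,\lambda}$ is a unit. By \eqref{add} and
Theorem~\ref{main1}, $\det G_\lambda(\eps_\mu)$ is a unit times a product of
primes $\delta-c$, with $c$ a wall. The exponent of $\delta-c$ is
$(J_c\ch(\eps_\mu):\lambda)$, by Corollary~\ref{prime}. As $J_c$ lowers sizes,
the inner induction allows us to replace $\ch(\eps_\mu)$ by $P(\mu)$. By
\eqref{JP}, $\det G_\lambda(\eps_\mu)\doteq g_{\lambda\mu}$ if
$\lambda\prec\mu$, and the determinant is a unit otherwise.

All entries of $G_\lambda(\eps_\mu)$ lie in $\m$, so its determinant is a unit
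exactly when the matrix is empty. Thus $r_\lambda(\eps_\mu)\ne0$ if and only if
$\lambda\prec\mu$. It remains to show that $r_\lambda(\eps_\mu)\le1$ in this
case.

Choose a wall $c$ for which $\mu$ has a $c$-arc. Let $x$ be the least bead of
$\mu$ such that $x>c/2$ and $c-x$ is a hole. Then $[c-x,x]\subseteq I_c$. Since
$\lambda$ is obtained from $\mu$ by flips,
\begin{equation}\label{one}
\text{exactly one of $x$ and $c-x$ is a bead of $\lambda$.}
\end{equation}
If $x-1$ is a hole of $\mu$, put $y=x$. Otherwise $x-1\ne c-x$, so $x-1\ge c/2$,
and $c-x+1$ is a bead by the minimality of $x$. In this case put $y=c-x+1$. In
both cases $y$ is a bead of $\mu$, $y-1$ is a hole of $\mu$, and $y,c-y\in W$.

Let $\mu^-$ be obtained from $\mu$ by moving the bead $y$ to $y-1$, and put
$e=(\eps_{\mu^-})^{(y)}$. By Proposition~\ref{rec}, $r_\mu(e)\ne0$. So
$S^\mu_Fe\ne0$, and $\eps_\mu$ is equivalent to a summand of $e$. Therefore
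\[
r_\lambda(\eps_\mu)\le r_\lambda(e)=\sum_{\nu\step y\lambda}r_\nu(\eps_{\mu^-}).
\]
By the outer induction each term is at most $1$, and it is zero unless
$\nu\subseteq\mu$. For such $\nu$, the bead which moves stays inside $W$. The
elements of $W$ are distinct modulo $p$, so it moves either from $y-1$ to $y$ or
from $c-y+1$ to $c-y$.

If both moves occur, then $y$ and $c-y$ are beads of $\lambda$, while $y-1$ and
$c-y+1$ are holes. For $y=x$, this makes both $x$ and $c-x$ beads. For
$y=c-x+1$, it makes both of them holes. Either conclusion contradicts
\eqref{one}, so the sum has at most one non-zero term.
\end{proof}

\begin{Theorem}\label{main2}
Let $\lambda$ be a partition of $n-2f$. Let $R$ be a commutative local ring with
$\delta\in R$, whose residue characteristic $p$ is either $0$ or greater than
$\hk(\lambda)+2f$. Then $G_{f,\lambda}$ is equivalent over $R$ to the diagonal
matrix
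\[
\bigoplus_{\lambda\preceq\mu,\ |\mu|\le n}g_{\lambda\mu}\,I_{\ell_n(\mu)},
\qquad\text{where}\qquad
\ell_n(\mu)=\sum(-1)^r\rk_n(\mu^{(r)}).
\]
The last sum is over all sequences
$\mu=\mu^{(0)}\prec\mu^{(1)}\prec\dots\prec\mu^{(r)}$ with $r\ge0$ and
$|\mu^{(r)}|\le n$.
\end{Theorem}
\begin{proof}
Adding a box raises the largest hook length by at most one. So every
$\mu\supseteq\lambda$ with $|\mu|\le n$ is small, and the statement makes sense.
If there is no wall, then $G_{f,\lambda}$ is invertible by Theorem~\ref{main1},
and the diagonal matrix is the identity. Otherwise choose a wall $c_0$. Let
$R_0$ be the localisation of the polynomial ring $\Z[\delta]$ at the prime ideal
$(p,\delta-c_0)$. It maps to $R$ and has the same walls, so it suffices to treat
$R_0$. The completion $\OO$ of $R_0$ is one of the rings in
Proposition~\ref{key}.

Write $1\in\B_n(\delta)_\OO$ as a sum of orthogonal primitive idempotents, and
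let $\ell(\mu)$ be the number of them which are equivalent to $\eps_\mu$. By
\eqref{add}, Lemma~\ref{prim}(b) and Proposition~\ref{key}, $G_{f,\lambda}$ is
equivalent over $\OO$ to $\bigoplus_\mu g_{\lambda\mu}I_{\ell(\mu)}$. The same
results show that
\[
\rk_n(\nu)=\sum_{\nu\preceq\mu,\ |\mu|\le n}\ell(\mu)
\]
for every $\nu\supseteq\lambda$ with $|\nu|\le n$. Inverting this unitriangular
system gives $\ell(\mu)=\ell_n(\mu)$.

Let $G'$ be the diagonal matrix. The pairs of matrices $(P,Q)$ over $R_0$ with
$PG_{f,\lambda}=G'Q$ form an $R_0$-module. By flatness, its completion is the
module of such pairs over $\OO$, which contains an invertible pair. Some pair
over $R_0$ is congruent to that one modulo $\m$, and is therefore invertible.
\end{proof}

The proof shows that $\ell_n(\mu)=\dim L(\mu)_n$. For $p=0$, a closed
description of the inverse of the unitriangular system is given in \cite{CD}.

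\begin{Cor}\label{smith}
Let $F$ be a field whose characteristic $p$ is $0$ or greater than
$\hk(\lambda)+2f$. For $c_0\in\Z$, define $\preceq$ using the walls
$c\equiv c_0\pmod p$.
\begin{enumerate}
\item The elementary divisors of $G_{f,\lambda}$ over $F[\delta]$ are powers of
linear factors $\delta-c_0$ with $c_0\in\Z$. For $r\ge1$, the multiplicity of
$(\delta-c_0)^r$ is the sum of the $\ell_n(\mu)$ over all $\mu$ with
$\lambda\preceq\mu$, $|\mu|\le n$ and $\deg(\lambda,\mu)=r$.
\item If $p>0$, the integer matrix $G_{f,\lambda}|_{\delta=c_0}$ is equivalent
over $\Z_{(p)}$ to the diagonal matrix of Theorem~\ref{main2}, evaluated at
$\delta=c_0$.
\item Form the Jantzen filtration over $F[[\delta-c_0]]$. The layer
$\Delta_n(\lambda)^r/\Delta_n(\lambda)^{r+1}$ has as composition factors the
non-zero $L(\mu)_n$ with $\lambda\preceq\mu$ and $\deg(\lambda,\mu)=r$, each
occurring once.
\end{enumerate}
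\end{Cor}
\begin{proof}
For (a) and (b), apply Theorem~\ref{main2} to the localisations of $F[\delta]$
and to $\Z_{(p)}$. For (c), use Lemma~\ref{prim}(b) and specialise
Proposition~\ref{key} to $F[[\delta-c_0]]$. There $g_{\lambda\mu}$ becomes
$(\delta-c_0)^{\deg(\lambda,\mu)}$.
\end{proof}

For $p=0$, the monomials $q^{\deg(\lambda,\mu)}$ are the polynomials attached to
curl diagrams in \cite{CD}, where they are identified with parabolic
Kazhdan--Lusztig polynomials of type $D$. So Corollary~\ref{smith}(c) answers
\cite[Question~9.1(ii)]{CDM2} with the Jantzen filtration.

\begin{Example}
Take $\lambda=(3,1)$, $n=8$, $p=0$ and $c_0=0$. The matrix $G_{2,\lambda}$ has
size $630$. The relevant partitions are as follows.
\[
\begin{array}{c|cccc}
\mu&(3,1)&(4,1,1)&(3,3)&(4,3,1)\\ \hline
\text{signs}&0{-}{+}{-}&0{-}{-}{+}&0{+}{+}{-}&0{+}{-}{+}\\
\deg(\lambda,\mu)&0&1&1&2\\
\ell_8(\mu)&315&175&70&70
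\end{array}
\]
So the elementary divisor $\delta$ occurs $245$ times, and $\delta^2$ occurs
$70$ times. The exponent of $\delta$ in the determinant is thus $385$.
Theorem~\ref{main1} gives the same number as $280+140-35$.

In positive characteristic two walls can contribute to one entry. For
$\lambda=(4,1)$, $n=9$, $p=11$ and $c_0=3$, the partition $\mu=(6,2,1)$
contributes $(\delta+8)(\delta-3)$ with multiplicity $105$.
\end{Example}

We finish by showing that some restriction on $p$ is necessary.

\begin{Remark}
The inequality in Theorem~\ref{main2} cannot be replaced by
$p\ge\hk(\lambda)+2f$. Let $p$ be odd, and take $\lambda=(1^{p-2})$, $f=1$,
$R=\mathbb F_p$ and $\delta=-2$. The partitions $(3,1^{p-3})$ and $(2,1^{p-2})$
each have an arc whose flip gives $\lambda$, at the walls $-2$ and $p-2$
respectively. The ranks of their Specht modules add up to $\rk_p(\lambda)$. So
the rule of the theorem would give the zero matrix. But the diagonal entries of
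$G_{1,\lambda}$ in the diagram basis are $\delta\ne0$.
\end{Remark}

\begin{Prop}
The matrix $G_{1,(2)}$ is not equivalent over $\Z[\delta]$ to any diagonal
matrix.
\end{Prop}
\begin{proof}
In the basis indexed by the two-element subsets of $\{1,2,3,4\}$, we have
$G_{1,(2)}=2(\delta I+A)$. Here $A$ has entry $1$ when two subsets share exactly
one element, and $0$ otherwise. After reordering,
$A=(\mathbf 1_3-I_3)\otimes\mathbf 1_2$, where $\mathbf 1_r$ is the all-one
matrix of size $r$. So $A$ has Smith form $(1,1,2,0,0,0)$, and
$A^2\equiv0\pmod2$. The matrix $2I+A$ is the Gram matrix of the six vectors in
$\Z^4$ with two entries $1$ and two entries $0$. These span the root lattice
$D_4$, so $2I+A$ has Smith form $(1,1,2,2,0,0)$.

Suppose that $\delta I+A$ is equivalent to $\operatorname{diag}(g_1,\dots,g_6)$.
We may take the $g_i$ monic, with product $\delta^3(\delta-2)^2(\delta+4)$. Each
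$g_i$ is square-free, because $A$ is diagonalisable over $\Q$. Compare $2$-adic
valuations at $\delta=0$. After reordering, $g_1=g_2=1$, $g_3=\delta-2$, and
$\delta$ divides $g_4,g_5,g_6$. Exactly one of the last three, say $g_6$, is
divisible by $\delta-2$. Comparing valuations at $\delta=2$ gives
$g_4=g_5=\delta$. Hence $g_6=\delta(\delta-2)(\delta+4)\equiv\delta^3\pmod2$.

On the other hand, $(\delta I+A)^2\equiv\delta^2I\pmod2$. So every $g_i$ divides
$\delta^2$ modulo $2$, which is a contradiction.
\end{proof}

Theorem~\ref{main2} gives a diagonal form over every localisation of
$\Z[1/n!][\delta]$ at a prime ideal. We do not know whether a single diagonal
form always exists over $\Z[1/n!][\delta]$.

\end{document}
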